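\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm,footskip=1cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vD}{\mathcal D}
\newcommand{\vJ}{\mathcal J}
\newcommand{\vK}{\mathcal K}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\enspace}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\title[Singular spectrum at order zero]{Singular spectrum for potentials and metrics of order zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that scattering theory for potentials and metrics of order zero on $\R^d$, $d\geq2$, can fail completely, and we find the sharp threshold for this. An arbitrarily small potential of order zero can have purely singular continuous spectrum from zero up to any energy below the virial threshold. A conformally flat metric of order zero, uniformly as close as we like to the Euclidean one, can have purely singular continuous spectrum at all energies.
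\end{abstract}

\maketitle

\section{Introduction and results}

This paper concerns the spectral type of Schr\"odinger operators and Laplace--Beltrami operators on $\R^d$, $d\geq 2$, with coefficients of order zero. These are bounded coefficients which gain a factor $|x|^{-1}$ with each derivative. Scattering theory for such operators is built on a smooth global solution to the eikonal equation. Sait\=o \cite{Sa} used one to formulate a radiation condition, Barles \cite{Ba} constructed one at high energies, and Agmon, Cruz-Sampedro and Herbst \cite{ACH} obtained from it a generalized Fourier transform; see also \cite{PV}. Cruz-Sampedro and Skibsted \cite{CS} proved that the solution remains smooth near any order zero metric with a convexity property, and their method is a basic tool in the recent long-range theory \cite{IS}.

These results assume high energy, smallness or convexity. It is natural to ask whether such assumptions are needed for waves to scatter, or only to describe how they scatter. There is evidence for the second view. At energies above $\sup V$ there is no classically forbidden region, and far from the origin the medium is almost constant over many wavelengths. For radial potentials of order zero the spectrum above $\sup V$ is indeed purely absolutely continuous, cf.\ \cite{St}. For homogeneous potentials there is a rich scattering theory also at low energies \cite{He,HS,HMV}.

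We prove that in general the assumptions are needed. Without them there may be no absolutely continuous spectrum, so that no form of scattering theory can hold. Moreover this happens as soon as the bounds on the coefficient and its gradient allow the classical virial argument to fail.

The mechanism is optical. Whatever the medium looks like in a ball, we can add weak lenses far outside the ball which collect almost all of an outgoing wave into two narrow cones. Still farther out a mirror sends each cone back to the origin along the other one. The lenses obey the same scale invariant bounds however little of the wave is allowed to escape, and the mirror is exact on a whole interval of energies.

The closest recent work known to us is that of Becker and Yang \cite{BY}, who use lenses to obtain pure point spectrum and thereby disprove Simon's $L^2$ conjecture. Such counterexamples cannot be of order zero. Indeed an order zero potential with $\int V^2\langle x\rangle^{1-d}dx<\infty$ tends to zero, hence by interpolation so does $x\cdot\nabla V$, and then the positive spectrum is purely absolutely continuous. Laplacians with singular continuous spectrum were constructed on cylinders by Simon \cite{Si2} and, embedded in absolutely continuous spectrum, on asymptotically hyperbolic manifolds by Jitomirskaya and Liu \cite{JL}.

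We borrow several ideas. Sparse constructions go back to Pearson \cite{Pe}, and the category argument is that of Simon \cite{Si1}. The attraction of waves to the minima of a homogeneous potential is studied in \cite{He,HS}. Steering a state by phases and gradient flows is a method of control theory \cite{BP}. Mirrors at grazing incidence come from X-ray optics \cite{KB}.

\subsection{Conditions and main results}

For real $V\in C^\infty(\R^d)$ and $l\geq0$ let
\[
p_l(V)=\sup_x\ \max(1,|x|)^l\,|D^lV(x)|,
\]
where $|D^lV|$ is the norm of the $l$-linear form. We say that $V$ is \emph{of order zero} if all $p_l(V)$ are finite. For a sequence $A=(A_l)_{l\geq0}$ of positive numbers let
\[
X(A)=\{V: p_l(V)\leq A_l\text{ for all }l\},
\]
with the topology of locally uniform convergence of all derivatives. This is a compact metrizable space. A property is \emph{generic} if it holds on a dense $G_\delta$ subset; in particular it then holds for some $V$.

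Only $A_0$ and $A_1$ will matter. We say that a statement holds for \emph{rapidly growing} $A$ if it holds whenever each $A_l$, $l\geq2$, exceeds a bound depending on $l$, on $A_0,\dots,A_{l-1}$ and on the other data of the statement.

\begin{thm}\label{thm:P}
Let $d\geq2$, $A_0,A_1>0$ and $\lambda_*=A_0+A_1/2$. Let $H=-\frac12\Delta+V$.
\begin{enumerate}[i)]
\item Let $0<\Lambda<\lambda_*$. For rapidly growing $A$ and generic $V\in X(A)$, the operator $H$ has no absolutely continuous spectrum in $(-\infty,\Lambda]$. Its spectrum contains $[0,\infty)$ and is purely singular continuous in $(0,\Lambda]$.
\item For every $A$ and every $V\in X(A)$ the spectrum of $H$ contains $(\lambda_*,\infty)$ and is purely absolutely continuous there.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:M}
Let $d\geq 2$ and $A_0>0$. For $V\in X(A)$ let $\Delta_G$ be the Laplace--Beltrami operator of the metric $G=e^{2V}I$.
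\begin{enumerate}[i)]
\item Let $A_1>1$. For rapidly growing $A$ and generic $V\in X(A)$ the spectrum of $-\Delta_G$ is $[0,\infty)$, and it is purely singular continuous.
\item If $A_1<1$, then for every $V\in X(A)$ the absolutely continuous spectrum of $-\Delta_G$ is $[0,\infty)$, and there is no singular continuous spectrum.
\end{enumerate}
\end{thm}

\begin{remarks}
\begin{enumerate}[1)]
\item The new assertions are the parts i). The parts ii) follow from the commutator method of Lavine and Mourre \cite{La,Mo}. They are included to show that the thresholds are sharp.
\item The bound $A_0$ can be arbitrarily small while $\Lambda$ is arbitrarily large. Thus the high energy in \cite{ACH} cannot be chosen in terms of $\sup|V|$.
\item The metrics of Theorem \ref{thm:M} are of order zero in the sense of \cite{CS}, for every order of differentiability. They are $e^{A_0}$-bi-Lipschitz to the Euclidean metric, and the $l$-th covariant derivative of their curvature is $O(|x|^{-2-l})$.
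\item We do not decide the case $A_1=1$ of Theorem \ref{thm:M}, nor whether pure point spectrum can occur in place of singular continuous spectrum.
\end{enumerate}
\end{remarks}

We prove the two theorems together, referring to them as cases (P) and (M). In case (M) we transfer $-\frac12\Delta_G$ to $L^2(\R^d,dx)$ by multiplication by $e^{dV/2}$. With $p=-i\nabla$ the operator and its classical Hamiltonian are then
\begin{align*}
\text{(P)}\qquad H_V&=\tfrac12p^2+V,& h_V(y,\eta)&=\tfrac12|\eta|^2+V(y),\\
\text{(M)}\qquad H_V&=\tfrac12p\cdot e^{-2V}p+U_V,& h_V(y,\eta)&=\tfrac12e^{-2V(y)}|\eta|^2,
\end{align*}
where $U_V=\frac d4\operatorname{div}(e^{-2V}\nabla V)+\frac{d^2}8e^{-2V}|\nabla V|^2$.

Write $x=(x_1,x')$, $\rho x=(-x_1,x')$ and $jx=(x_1,-x')$. A \emph{profile} is a real function $W\in C_c^\infty(\{|x|>1\})$. We denote by $(y(t,\xi),\eta(t,\xi))$ the orbit of $h_W$ starting from $(0,\xi)$.

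\begin{defn}
A profile $W$ with $W\circ\rho=W$ is a \emph{mirror at energy} $\lambda_0>0$ if, for all $\xi$ near $\sqrt{2\lambda_0}\,e_1$, the orbit $y(\cdot,\xi)$ first returns to $0$ at a time $T(\xi)$ depending smoothly on $\xi$, and $\eta(T(\xi),\xi)=j\xi$.
\end{defn}

A mirror at $\lambda_0$ is a mirror at all nearby energies. Our main results rest on the following two statements, one classical and one quantum.

\begin{prop}\label{prop:mirror}
Let $E>0$, $B>2E$ and $\epsilon>0$. In case {\rm(P)} there is a mirror $W$ at energy $E$ with $0\leq W\leq\epsilon$ and $|x||\nabla W|\leq B$.
\end{prop}

\begin{thm}\label{thm:key}
Consider case {\rm(P)} or {\rm(M)}, with $A$ rapidly growing. If $X(A)$ contains a mirror at energy $\lambda_0$, there is a compact interval $I$, with $\lambda_0$ in its interior, such that for generic $V\in X(A)$ the operator $H_V$ has no absolutely continuous spectrum in $I$. The growth required of $A$ does not depend on the mirror or on $\lambda_0$.
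\end{thm}

Section \ref{sec:two} studies a fixed perturbation surrounded by a distant dilated one. Proposition \ref{prop:mirror} is proved in Section \ref{sec:mirror} by an explicit construction. Section \ref{sec:key} contains the construction of the lenses and the proof of Theorem \ref{thm:key}. We deduce Theorems \ref{thm:P} and \ref{thm:M} in Section \ref{sec:main} and give two examples in Section \ref{sec:ex}.

\section{The two-scale problem}\label{sec:two}

We write $\hat x=x/|x|$, and for momenta $k=|\xi|$, $\omega=\hat\xi$ and $\lambda=k^2/2$. The unitary inverse Fourier transform of $f$ is $\check f$. For profiles $W,Q$ and $R\geq1$ we put
\[
W_R(x)=W(x/R)+R^{-1}Q(x/R),
\]
with $Q=0$ when no $Q$ is mentioned.

Let $X=X(A)$ and $X_c=X\cap C_c^\infty$, and fix a metric on $X$. A pair $(W,Q)$ is \emph{admissible} if for every $V\in X_c$ we have $V+W_R\in X_c$ for all large $R$. Note that then $V+W_R\to V$ in $X$. Fix $\chi_0\in C_c^\infty(1,4)$ equal to $1$ on $[2,3]$, and $0\leq\chi_1\in C_c^\infty(2,3)$ with $\int\chi_1=1$.

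\begin{lemma}\label{lem:class}
For rapidly growing $A$ the following hold.
\begin{enumerate}[i)]
\item $X_c$ is dense in $X$, and $V\mapsto H_V$ is continuous in the strong resolvent sense.
\item For small $|s|$ and all real polynomials $P$, the pairs
\[
\big(s\chi_0(|x|),\,\chi_1(|x|)P(\hat x)\big)\quad\text{and}\quad\big(s\chi_1(|x|)\hat x_1^2,\,0\big)
\]
are admissible. So is $(W,0)$ for any profile $W\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step{Re i).} Let $\chi_\delta(x)=\chi(\delta\log|x|)$, where $0\leq\chi\leq1$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $V\in X$, $\delta\leq1$ and $l\geq1$ the Leibniz rule gives
\[
p_l(\chi_\delta V)\leq A_l+\delta K_l\max_{m<l}A_m,
\]
with $K_l$ depending only on $l$ and $\chi$. If $A_l\geq K_l\max_{m<l}A_m$ for $l\geq2$, then $(1+C\delta)^{-1}\chi_\delta V\in X_c$ for a fixed $C$, and these functions tend to $V$. The continuity holds since $C_c^\infty$ is a common core on which the operators converge.

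\step{Re ii).} Let $\|W\|_A=\sup_lp_l(W)/A_l$. For profiles this norm is invariant under $W\to W(\cdot/R)$, $R\geq1$. For large $R$ the supports of $V$ and $W_R$ are disjoint. Hence $(W,Q)$ is admissible if $\|W\|_A<1$ and $\|Q\|_A<\infty$, and also if $\|W\|_A\leq1$ and $Q=0$. Enumerate $\chi_0(|x|)$ and the functions $\chi_1(|x|)\hat x^\alpha$ as $W^{(1)},W^{(2)},\dots$. They all have finite norm if $A_l\geq\max_{n\leq l}p_l(W^{(n)})$ for $l\geq2$.
\end{proof}

Strong resolvent convergence implies weak convergence of spectral measures. Hence
\begin{equation}\label{eq:usc}
V\mapsto\|1_F(H_V)\phi\|\text{ is upper semicontinuous for closed }F\subseteq\R.
\end{equation}

The next two lemmas are classical, and we quote them. For the first see \cite{Ya1,Ya2} and \cite[Chapter XXX]{Ho}. Positive eigenvalues are excluded by Rellich's theorem and unique continuation, and iii) follows from the trace class theory.

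\begin{lemma}\label{lem:scat}
Let $V\in C_c^\infty$ be real.
\begin{enumerate}[i)]
\item The spectrum of $H_V$ is the union of $[0,\infty)$ and a countable set. It is purely absolutely continuous in $(0,\infty)$.
\item The limits $\Omega^\pm_Vf=\lim_{t\to\pm\infty}e^{itH_V}e^{-itH_0}\check f$ define unitary maps of $L^2(\R^d_\xi)$ onto the range of $1_{(0,\infty)}(H_V)$. They intertwine multiplication by $\lambda$ with $H_V$.
\item The operator $(\Omega_V^+)^*\Omega_V^-$ acts on the spheres of fixed $\lambda$ by unitary operators $S(\lambda)$, and $S(\lambda)-I$ is compact for almost every $\lambda$.
\end{enumerate}
\end{lemma}

Since $H_V$ is real, with $(\mathcal Cf)(\xi)=\overline{f(-\xi)}$ we have
\begin{equation}\label{eq:time}
\overline{\Omega_V^\pm f}=\Omega_V^\mp\,\mathcal Cf.
\end{equation}

In the variable $y=x/R$ the operator $H_{W_R}$ is semiclassical with parameter $R^{-1}$. Its Weyl symbol is $h_W+R^{-1}q+O(R^{-2})$, where $q=Q$ in case (P) and $q=-2Qh_W$ in case (M). For $f\in C_c^\infty$ the function $\check f$ is a Lagrangian state associated with $\{y=0\}$. The second lemma is the propagation theorem for such states \cite{Du,MF}. For a diffeomorphism $\Psi$ let
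\[
\Psi_*f=|\det D\Psi^{-1}|^{1/2}f\circ\Psi^{-1}.
\]

\begin{lemma}\label{lem:wkb}
Let $\Gamma\subseteq\R^d\setminus\{0\}$ be open and connected, $f\in C_c^\infty(\Gamma)$ and $u_R(t)=e^{-itRH_{W_R}}\check f$.
\begin{enumerate}[i)]
\item If $y(t,\xi)\neq0$ for $t\in[\tau,T]$ and $\xi\in\supp f$, then $u_R(t)$ and its derivatives are $O(R^{-\infty})$ on bounded sets of $x$, uniformly in $t\in[\tau,T]$.
\item If $\Psi=\eta(T,\cdot)$ is a diffeomorphism of $\Gamma$ onto its image, then in $L^2$
\[
\widehat{u_R(T)}=c\,e^{iR\Phi}\,\Psi_*(e^{-i\nu}f)+O(R^{-1}).
\]
Here the Maslov factor $c$ is a constant of modulus one, independent of $f$ and $R$. With integrals taken along the orbit starting from $(0,\xi)$,
\[
\nu(\xi)=\int_0^Tq\,dt,\qquad
\Phi(\Psi(\xi))=\int_0^T(\eta\cdot\dot y-h_W)\,dt-y(T,\xi)\cdot\eta(T,\xi).
\]
Moreover $(\nabla\Phi)(\Psi(\xi))=-y(T,\xi)$.
\end{enumerate}
\end{lemma}

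Put $B_V=H_V-H_0$. This is a differential operator with coefficients supported in $\supp V$, and $B_{V+W_R}=B_V+B_{W_R}$ when the supports are disjoint. We shall combine Cook's estimate
\begin{equation}\label{eq:cook}
\|\Omega^\pm_Vf-\check f\|\leq\int_0^\infty\|B_Ve^{\mp itH_0}\check f\|\,dt
\end{equation}
with non-stationary phase. Namely, for $g\in C_c^\infty$ and smooth real $\Phi$, the function $e^{-itH_0}(e^{iR\Phi}g)^\vee$ and its derivatives are $O((R+|t|)^{-\infty})$ on any set of $x$ where
\begin{equation}\label{eq:nonstat}
\inf_{\xi\in\supp g}|x-t\xi+R\nabla\Phi(\xi)|\geq C^{-1}(R+|t|).
\end{equation}

The following lemma says that, seen from the scale $R$, the inner perturbation acts only through its wave operator.

\begin{lemma}\label{lem:dec}
Let $V\in C_c^\infty$ be real, and let $f$ and $u_R$ be as in Lemma \ref{lem:wkb}. Suppose $y(t,\xi)\neq0$ for $0<t\leq T$ and $\xi\in\supp f$. Then
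\[
\lim_{R\to\infty}\|e^{-iTRH_{V+W_R}}\Omega_V^+f-u_R(T)\|=0.
\]
\end{lemma}

\begin{proof}
Choose $\tau\in(0,T)$ with $\tau|\xi|\leq1/2$ on $\supp f$. By non-stationary phase, $\|B_Ve^{-itH_0}\check f\|\leq Ct^{-2}$ for $t\geq1$, and $\|B_{W_R}e^{-itH_0}\check f\|=O(R^{-\infty})$ for $0\leq t\leq\tau R$. Duhamel's formula gives $u_R(\tau)=e^{-i\tau RH_0}\check f+o(1)$. For fixed $t_0\geq1$ it also gives
\[
\|e^{i\tau RH_{V+W_R}}e^{-i\tau RH_0}\check f-e^{it_0H_{V+W_R}}e^{-it_0H_0}\check f\|\leq C/t_0+o(1).
\]
As $R\to\infty$ the second vector tends to $e^{it_0H_V}e^{-it_0H_0}\check f$. Letting $t_0\to\infty$ afterwards, we conclude that
\[
e^{-i\tau RH_{V+W_R}}\Omega_V^+f=u_R(\tau)+o(1).
\]
Finally $\|B_Vu_R(t)\|=O(R^{-\infty})$ on $[\tau,T]$ by Lemma \ref{lem:wkb} i). One more use of Duhamel's formula completes the proof.
\end{proof}

\section{Proof of Proposition \ref{prop:mirror}}\label{sec:mirror}

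We first turn the rays from the origin into a parallel beam. Then we turn the beam, by many weak plane mirrors, until it meets the hyperplane $x_1=0$ at a right angle. The \emph{reference orbit} is the one with $\xi=\sqrt{2E}e_1$.

\step{Step I (a parabolic mirror).} For a unit vector $e$ let
\[
u=(|x|+x\cdot e)^{1/2},\qquad v=(|x|-x\cdot e)^{1/2}.
\]
The distance to the axis $\R e$ is $uv$. On a half-plane bounded by the axis, $dx^2=(u^2+v^2)(du^2+dv^2)$ and $u^2+v^2=2|x|$. Choose $0\leq w\in C_c^\infty(1,3)$ such that $Ev^2-w(v)$ is positive on $(0,2)$ and has a simple zero at $v=2$.

Consider the potential $w(v)/(2|x|)$. Orbits from the origin stay in a plane containing $e$. At energy $k^2/2$, in the time $s$ defined by $dt=2|x|\,ds$, their equations separate:
\[
u''=k^2u,\qquad v''=k^2v-w'(v).
\]
The orbit leaving the origin at the angle $2\operatorname{arccot}L$ from $e$ is given for $s\leq0$ by $u=Le^{ks}$ and $v=e^{ks}$. It satisfies $\frac12v'^2=\frac12k^2v^2-w(v)$. For $k^2/2$ near $E$ the coordinate $v$ therefore reaches a simple turning point near $2$ and returns to $1$ at a time $s^*(k)$ independent of $L$. Afterwards $v=e^{k(s^*-s)}$ and $u=Le^{ks}$, so $uv$ is constant. Thus \emph{all these orbits leave exactly in the direction $e$}.

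For $0\leq s\leq s^*$ and $L\geq1$ we have $L^2/2\leq|x|\leq CL^2$. Take $\chi\in C_c^\infty(0,\infty)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[1/4,2C]$, and put
\[
W_0(x)=\chi(|x|/L^2)\,w(v)/(2|x|).
\]
The cut-off does not affect the orbits close to the one with parameters $L$ and $k=\sqrt{2E}$. Since $|\nabla v|=(2|x|)^{-1/2}$, we have $W_0=O(L^{-2})$ and $|x||\nabla W_0|=O(L^{-1})$.

Fix $L$ large, and choose $e$ at the angle $2\operatorname{arccot}L$ from $e_1$. Then $W_0$ is a profile obeying the bounds of the proposition. Its support and the reference orbit lie in a cone of aperture $O(1/L)$ about $e_1$, hence (apart from the origin) in $\{x_1>0\}$.

\step{Step II (a guiding curve).} Work in the plane spanned by $e$ and $e_1$. Choose a point $z_0$ on the final half-line of the reference orbit, so far out that $\supp W_0$ and all earlier points of the orbit lie in $\{|x|<|z_0|\}$, and the angle $\alpha_0$ between $z_0$ and $e$ is in $(0,\pi/2)$.

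For $1<b<B/(2E)$ let $z(s)$ be the unit speed curve with $z(0)=z_0$, $z'(0)=e$ and curvature $b/|z|$, turning away from the radial direction. In polar coordinates $(r,\theta)$, with $\alpha$ the angle from $z$ to $z'$,
\[
r'=\cos\alpha,\qquad\theta'=\frac{\sin\alpha}r,\qquad\alpha'=\frac{b-\sin\alpha}r.
\]
Since $r\leq|z_0|+s$, the angle $\alpha$ reaches $\pi/2$ at some finite $s=\ell$. The quantity
\[
\theta(\ell)-\theta(0)=\int_{\alpha_0}^{\pi/2}\frac{\sin\alpha}{b-\sin\alpha}\,d\alpha
\]
is continuous in $b$ and tends to infinity as $b\downarrow1$. We can therefore fix $b$ such that $z_1(\ell)=0$. Then $z'(\ell)=\pm e_1$.

As $r$ is strictly increasing on $[0,\ell]$, the arc is embedded. It meets its image under $\rho$ only for $s$ in the finite set $Z=\{s:z_1(s)=0\}$. For $s\in Z\setminus\{\ell\}$ the two arcs cross at the angle $2\alpha\in(0,\pi)$. Near $s=\ell$ they lie on opposite sides of the hyperplane and are transversal to it. By compactness there is $c_1>0$ such that for all $s,s'\in[0,\ell]$
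\begin{equation}\label{eq:sep}
\begin{gathered}
|z(s)-z(s')|\geq c_1|s-s'|,\qquad|z(s)|\geq|z_0|+c_1s,\\
|z(s)-\rho z(s')|\geq c_1\dist(s,Z).
\end{gathered}
\end{equation}

\step{Step III (plane mirrors).} Fix $\mu$ with $1<\mu<B/(2Eb)$. For small $\delta>0$ take a partition $0=s_0<\dots<s_n=\ell$ which contains $Z$ and has steps $\delta_i=s_i-s_{i-1}\in[\delta,2\delta]$. Put $\kappa_i=b/|z(s_i)|$. All error terms below are uniform in $i$.

The tangent lines at $z(s_{i-1})$ and $z(s_i)$ meet at a point $m_i$ at distance $\delta_i/2+O(\delta^2)$ from both. The direction turns by an angle $2\beta_i=\kappa_i\delta_i+O(\delta^2)$. Let $n_i$ be the unit vector along $z'(s_{i-1})-z'(s_i)$, and let $F_i=2E\mu\kappa_i$.

A particle with velocity $\sqrt{2E}z'(s_{i-1})$ entering the potential $F_i(x\cdot n_i)_+$ is reflected into the direction $z'(s_i)$. It turns at the potential level $E\sin^2\beta_i$, and its path in the field has length at most
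\[
4E\sin\beta_i/F_i=\delta_i/\mu+O(\delta^2).
\]
Mollify this ramp slightly, and flatten it above the level $2E\sin^2\beta_i$. We obtain a smooth function $w_i$ of $x\cdot n_i$ with
\[
0\leq w_i\leq C\delta^2,\qquad|\nabla w_i|\leq F_i,
\]
with a simple turning point, and such that the part $K_i$ of the path in $\supp w_i$ still has length at most $\delta_i/\mu+O(\delta^2)$.

Translate $w_i$ together with the path so that the incoming and outgoing lines meet at $m_i$. They are then the two tangent lines. The arc $K_i$ is symmetric about the line $m_i+\R n_i$, and $\mu>1$. Hence for small $\delta$ we get an orbit $\gamma_i$ from $z(s_{i-1})$ to $z(s_i)$, tangent to $z$ at both ends and within $O(\delta^2)$ of $z([s_{i-1},s_i])$. Moreover $K_i$ is within $O(\delta^2)$ of
\begin{equation}\label{eq:middle}
z([s_{i-1}+c_2\delta,\,s_i-c_2\delta]),\qquad c_2=(1-1/\mu)/2.
\end{equation}

Let $W_i$ be $w_i$ multiplied by a cut-off which has values in $[0,1]$, equals $1$ near $K_i$, is supported in the $\delta^{3/2}$-neighbourhood of $K_i$ in $\R^d$, and has gradient $O(\delta^{-3/2})$. Then $W_i=w_i$ near all of $\gamma_i$, and for small $\delta$
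\[
0\leq W_i\leq C\delta^2\leq\epsilon,\qquad|x||\nabla W_i|\leq2E\mu b+O(\delta^{1/2})\leq B.
\]
By \eqref{eq:sep} and \eqref{eq:middle}, for small $\delta$ the support of $W_i$ is disjoint from the following sets: the ball $\{|x|\leq|z_0|\}$; the sets $\gamma_{i'}$ and $\supp W_{i'}$ with $i'\neq i$; and the images under $\rho$ of all the sets $\gamma_{i'}$ and $\supp W_{i'}$.

\step{Step IV (the return).} Put $W=\sum_{i=0}^n(W_i+W_i\circ\rho)$. The summands have disjoint supports, so $W$ obeys the required bounds. The reference orbit follows the orbit of Step I up to $z_0$, and then $\gamma_1,\dots,\gamma_n$.

Any orbit with $\xi$ near $\sqrt{2E}e_1$ stays close to it and leaves $W_0$ exactly in the direction $e$. Each $w_i$ conserves the momentum orthogonal to $n_i$ and reverses the component along $n_i$. So the orbit leaves $W_i$ exactly in the direction $z'(s_i)$. It thus crosses $x_1=0$ near $z(\ell)$ at a right angle, at a time $T(\xi)/2$ which is smooth in $\xi$.

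The orbit $\rho y(T(\xi)-t,\xi)$ has the same position and velocity at that time, so it coincides with $y(t,\xi)$. Hence the orbit first returns to $0$ at time $T(\xi)$, with momentum $-\rho\xi=j\xi$. \qed

\section{Proof of Theorem \ref{thm:key}}\label{sec:key}

Apart from completeness of $X$ and the bound $|V|\leq A_0$, the only properties of $X$ used in this section are those in Lemma \ref{lem:class}.

For a compact interval $I\subset(0,\infty)$ and $\gamma\in(0,1)$ let
\[
\vD=\{\xi:\lambda\in\operatorname{int}I\},\qquad\Gamma=\{\xi\in\vD:|\xi_1|>\gamma|\xi|\},\qquad\vK=L^2(\vD),
\]
and let $\vJ f=f\circ j$. A \emph{radial phase} is multiplication by a measurable function of $\lambda$ of modulus one.

\subsection{Lenses}

Fix $I$, and fix $T$ such that $T|\xi|\geq5$ on $\vD$. Let $W,Q$ be profiles supported in $\{|x|\leq4\}$, with $W$ small in $C^2$. For $\xi\in\overline\vD$ the orbits are then close to $t\xi$. They do not return to $0$, and at time $T$ they satisfy $|y|>9/2$ and $y\cdot\eta>0$. The map $\Psi=\eta(T,\cdot)$ preserves $|\xi|$ and is $C^1$-close to the identity, so it is a diffeomorphism of $\vD$. In the notation of Lemma \ref{lem:wkb} put $a=\Phi+T\lambda$.

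\begin{lemma}\label{lem:lens}
For $V\in X_c$ and $f\in\vK$,
\[
\lim_{R\to\infty}\Omega^+_{V+W_R}\big(c\,e^{iRa}\Psi_*(e^{-i\nu}f)\big)=\Omega^+_Vf.
\]
In case {\rm(M)} the function $a$ has the form $k\,a_0(\omega)$.
\end{lemma}

\begin{proof}
All the operators are isometries, so we may assume $f\in C_c^\infty(\vD)$. Let $g_R=c\,e^{iR\Phi}\Psi_*(e^{-i\nu}f)$. By Lemmas \ref{lem:wkb} and \ref{lem:dec},
\[
e^{-iTRH_{V+W_R}}\Omega^+_Vf=\check g_R+o(1).
\]
Since $\nabla\Phi=-y(T)$, condition \eqref{eq:nonstat} holds for $t\geq0$ and $|x|\leq4R$. So \eqref{eq:cook} gives $\check g_R=\Omega^+_{V+W_R}g_R+o(1)$. Now apply $e^{iTRH_{V+W_R}}$ and use the intertwining property.

Finally $a\circ\Psi=\int_0^T\eta\cdot\dot y\,dt-y(T)\cdot\eta(T)$, and this does not change if $T$ is increased. In case (M) multiplying $\xi$ by a positive constant only changes the speed of the orbit. Hence $\Psi$ and $a$ are homogeneous of degree one.
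\end{proof}

\begin{defn}
A unitary operator $L$ on $\vK$ which commutes with radial phases is \emph{realizable} if the following holds. For all $V\in X_c$, all finite sets $\mathcal F\subset\vK$ and all $\epsilon>0$, there are $V'\in X_c$ within distance $\epsilon$ of $V$ and a radial phase $\Theta$ such that
\[
\|\Omega^+_{V'}\Theta Lf-\Omega^+_Vf\|<\epsilon\quad\text{for }f\in\mathcal F.
\]
\end{defn}

A product $L_2L_1$ of realizable operators is realizable: apply the definition to $L_1$, and then to $L_2$ with $V'$ and $\Theta L_1\mathcal F$. Norm limits of realizable operators are clearly realizable.

\begin{lemma}\label{lem:real}
\begin{enumerate}[i)]
\item Multiplication by $e^{i\varphi}$ is realizable for all real $\varphi\in C(\overline\vD)$ in case {\rm(P)}, and for all real continuous $\varphi=k\,\varphi_0(\omega)$ in case {\rm(M)}.
\item There is a realizable $L$, commuting with $\mathcal C$ and $\vJ$, such that
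\[
\lim_{N\to\infty}\|1_{\vD\setminus\Gamma}L^Nf\|=0\quad\text{for all }f\in\vK\text{ and }\gamma\in(0,1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\step{Re i).} Apply Lemma \ref{lem:lens} to the first pair in Lemma \ref{lem:class} ii). The orbits are radial, $\Psi$ is the identity and $ce^{iRa}$ is a radial phase. Hence $e^{-i\nu}$ is realizable. By the remarks above, so is $e^{i\varphi}$ for any $\varphi$ in the closed real span of the functions $\nu$.

In case (M) take $s=0$. Then $\nu=-kP(\omega)$, and polynomials are dense in the continuous functions on the sphere. In case (P)
\[
\nu=(k^2-2s)^{-1/2}P(\omega).
\]
Differentiating at $s=0$ shows that the closed span contains $k^{-1-2m}P(\omega)$ for all $m\geq0$. By the Stone--Weierstrass theorem it contains all real functions in $C(\overline\vD)$.

\step{Re ii).} For small $s>0$ take $Q=0$ and $W=\mp s\chi_1(|x|)\hat x_1^2$, with the upper sign in case (P) and the lower sign in case (M). Let $L=\Psi_*$. It commutes with $\mathcal C$ and $\vJ$, because $W$ is invariant under $x\to-x$ and $x\to jx$.

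Given $V$ and $\mathcal F$, Lemma \ref{lem:lens} provides a large $R$ such that $\Omega^+_{V+W_R}ce^{iRa}Lf$ is close to $\Omega^+_Vf$ for $f\in\mathcal F$. With this $R$ fixed, $e^{-iRa}$ is realizable by i). Applying the definition to it, with $V+W_R$ and the set $ce^{iRa}L\mathcal F$, shows that $L$ is realizable.

By axial symmetry $\Psi$ preserves each plane containing $e_1$. Let $\beta\in[0,\pi/2]$ be the angle between $\xi$ and $e_1$. Expanding Hamilton's equations to first order in $s$, we find that $\Psi$ acts by
\[
\beta\mapsto\beta-s\,m(k)\sin2\beta+s^2\varrho(s,k,\beta).
\]
Here $m(k)=k^{-2}\int\chi_1(r)r^{-1}dr$ in case (P), $m(k)=\int\chi_1(r)r^{-1}dr$ in case (M), and $\varrho$ is bounded in $C^1$ as a function of $\beta$.

The rays with $\beta=0$ and $\beta=\pi/2$ are not deflected, so $|\varrho|\leq C\sin2\beta$. For small $s$ the map therefore moves each $\beta\in(0,\pi/2)$ strictly towards $0$, and its iterates converge to $0$. Using the symmetry $\rho$ we get $\Psi^N(\xi)\to\pm|\xi|e_1$ whenever $\xi_1\neq0$. By dominated convergence
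\[
\|1_{\vD\setminus\Gamma}L^Nf\|^2=\int_{\{\Psi^N(\xi)\notin\Gamma\}}|f(\xi)|^2\,d\xi\to0.\qedhere
\]
\end{proof}

\subsection{Reflection}

\begin{lemma}\label{lem:refl}
Let $W\in X$ be a mirror at energy $\lambda_0$. There exist a compact interval $I$ with $\lambda_0$ in its interior, $\gamma\in(0,1)$, a constant $c$ of modulus one, and smooth real functions $\sigma$ and $0\leq\zeta\leq1$, with $\sigma'>0$ and $\zeta=1$ on $I$, such that for all $V\in X_c$ and $f\in L^2(\Gamma)$
\begin{equation}\label{eq:refl}
\lim_{R\to\infty}c\,(\zeta e^{iR\sigma})(H_{V+W_R})\,\Omega^-_V\vJ f=\Omega^+_Vf.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau=\frac18e^{-A_0}(2\lambda_0+A_0)^{-1/2}$. Choose $T_0>0$, an open interval $\tilde I\subset(\lambda_0/2,2\lambda_0)$ containing $\lambda_0$, and $\gamma$ close to $1$, such that the mirror property holds on
\[
\Gamma_+=\{\xi:\lambda\in\tilde I,\ \xi_1>\gamma|\xi|\},
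\]
with $0<T(\xi)-T_0<\tau$ there. Choose $I\subset\tilde I$, and $\zeta\in C_c^\infty(\tilde I)$ equal to $1$ on $I$.

Since $\tau|\xi|<1$, the motion is free between the times $T_0$ and $T(\xi)$. So
\[
\eta(T_0,\xi)=j\xi,\qquad y(T_0,\xi)=-(T(\xi)-T_0)\,j\xi.
\]
Apply Lemma \ref{lem:wkb} ii) on $\Gamma_+$ at time $T_0$. We have $\Psi_*=\vJ$, and $\nabla\Phi$ is radial. Hence $\Phi$ is a function of $\lambda$ alone, which we write as $\Phi(\lambda)$, and $0<\Phi'<\tau$.

It suffices to prove \eqref{eq:refl} for $f\in C_c^\infty(\Gamma)$. Put $H_R=H_{V+W_R}$. The operator $H_{W_R}$ commutes with $\rho$, so the formula of Lemma \ref{lem:wkb} ii) holds with the same $c$ and $\Phi$ on both halves of $\Gamma$. Thus Lemma \ref{lem:dec} gives
\[
e^{-iT_0RH_R}\Omega^+_Vf=c\,(e^{iR\Phi}\vJ f)^\vee+o(1).
\]
Since $\Phi'>0$, condition \eqref{eq:nonstat} holds for $t\leq0$ and $x\in\supp V$. By \eqref{eq:cook} the right hand side equals
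\[
c\,\Omega^-_V(e^{iR\Phi}\vJ f)+o(1)=c\,(\zeta e^{iR\Phi})(H_V)\Omega^-_V\vJ f+o(1).
\]
So \eqref{eq:refl} follows, with $\sigma=\Phi+T_0\lambda$ on $\supp\zeta$, once we show that
\begin{equation}\label{eq:fps}
(\zeta e^{iR\Phi})(H_R)-(\zeta e^{iR\Phi})(H_V)\to0\quad\text{strongly}.
\end{equation}

The function $F_R(\mu)=(\zeta e^{iR\Phi})(\mu^2-A_0)$ is even, smooth and compactly supported. The derivative of its phase is at most $Re^{-A_0}/4$ in absolute value, by the choice of $\tau$. Hence the $L^1$-norm of $\widehat F_R$ on $\{|t|\geq Re^{-A_0}/2\}$ tends to zero.

The operators $H_V+A_0$ and $H_R+A_0$ are non-negative and coincide on $\{|x|<R\}$. Their wave equations have propagation speed at most $e^{A_0}$. For compactly supported $\phi$ and large $R$ we therefore have
\[
\cos(t\sqrt{H_R+A_0})\phi=\cos(t\sqrt{H_V+A_0})\phi\quad\text{for }|t|\leq Re^{-A_0}/2.
\]
Fourier inversion gives \eqref{eq:fps} on such $\phi$. These are dense and the operators are uniformly bounded.
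\end{proof}

\subsection{Concentration of spectral measures}

From now on $W$, $I$ and $\Gamma$ are as in Lemma \ref{lem:refl}. Given $V\in X_c$, call $f\in\vK$ \emph{recurrent} if
\begin{equation}\label{eq:rec}
\Omega^+_Vf=\Omega^-_V\Theta\vJ f\quad\text{for some radial phase }\Theta.
\end{equation}

\begin{lemma}\label{lem:total}
Finite sums of recurrent vectors are dense in $\vK$.
\end{lemma}

\begin{proof}
Condition \eqref{eq:rec} says that for almost every $\lambda$ the function $f(\lambda,\cdot)$ is zero or an eigenvector of $M(\lambda)=S(\lambda)\vJ$. This unitary operator is a compact perturbation of the involution $\vJ$. So its spectrum is countable, and it has an orthonormal basis of eigenvectors.

Let $0\neq g\in\vK$, and choose Borel representatives of $g$ and $M$. For $|z|=1$ the projection of $g(\lambda,\cdot)$ onto $\ker(M(\lambda)-z)$ is
\[
g_z(\lambda,\cdot)=\lim_{N\to\infty}\frac1N\sum_{n=1}^Nz^{-n}M(\lambda)^ng(\lambda,\cdot),
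\]
which is Borel in $(\lambda,z)$. The set where it is non-zero has countable $\lambda$-sections, and these are non-empty for almost all $\lambda$ with $g(\lambda,\cdot)\neq0$. The Lusin--Novikov theorem \cite[Theorem 18.10]{Ke} provides a Borel choice $z(\lambda)$ in the non-empty sections. Then $f=g_{z(\lambda)}$ is recurrent and $\langle f,g\rangle=\|f\|^2>0$. Thus no non-zero vector is orthogonal to all recurrent vectors. Scalar multiples of recurrent vectors are recurrent, so the lemma follows.
\end{proof}

For $\phi\in L^2$ and $\delta>0$ let $X(I,\phi,\delta)$ be the set of $V\in X$ for which there is a closed set $F\subseteq I$ with
\[
|I\setminus F|<\delta\quad\text{and}\quad\|1_F(H_V)\phi\|<\delta.
\]
It is open by \eqref{eq:usc}. If $V\in X(I,\phi,1/n)$ for all $n$, then the absolutely continuous part of the spectral measure of $\phi$ vanishes on $I$. Let $\phi$ run through a countable dense set. By Baire's theorem, Theorem \ref{thm:key} follows from the next lemma.

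\begin{lemma}
The set $X(I,\phi,\delta)$ is dense in $X$.
\end{lemma}

\begin{proof}
It suffices to approximate a given $V\in X_c$.

\step{Step I (decomposition).} By Lemmas \ref{lem:scat} and \ref{lem:total} there are recurrent vectors $f_1,\dots,f_m$, with radial phases $\Theta_1,\dots,\Theta_m$, such that the vectors $\psi_n=\Omega^+_Vf_n$ satisfy
\begin{equation}\label{eq:part1}
\Big\|1_I(H_V)\phi-\sum_{n=1}^m\psi_n\Big\|<\delta/3.
\end{equation}
By \eqref{eq:usc}, for all $V''$ close enough to $V$,
\begin{equation}\label{eq:part2}
\|1_I(H_{V''})(1-1_I(H_V))\phi\|<\delta/3.
\end{equation}
Put $\kappa=\min(1,\delta/(m|I|))$. Let $\epsilon>0$ be so small that $3m\epsilon/\kappa<\delta/3$ and that \eqref{eq:part2} holds within distance $2\epsilon$ of $V$.

\step{Step II (adding lenses).} Take $L$ from Lemma \ref{lem:real} ii), and $N$ such that $\|1_{\vD\setminus\Gamma}L^Nf_n\|<\epsilon/3$ for all $n$. By \eqref{eq:time} and \eqref{eq:rec}, $\bar\psi_n=\Omega^+_V\,\mathcal C\Theta_n\vJ f_n$. Apply the realizability of $L^N$ to the $2m$ vectors $f_n$ and $\mathcal C\Theta_n\vJ f_n$. For the second group take complex conjugates again, using that $L$ commutes with $\mathcal C$ and $\vJ$. We obtain $V'\in X_c$ within distance $\epsilon$ of $V$, and a radial phase $\Theta$, such that
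\[
\|\psi_n-\Omega^+_{V'}\Theta L^Nf_n\|<\epsilon/3,\qquad
\|\psi_n-\Omega^-_{V'}\bar\Theta\,\Theta_n\vJ L^Nf_n\|<\epsilon/3.
\]
Put $g_n=1_\Gamma\Theta L^Nf_n$. Approximate $\bar\Theta^2\Theta_n$ almost everywhere on $I$ by functions $e^{i\theta_n(\lambda)}$ with $\theta_n\in C_c^\infty(\R)$ real. For a suitable choice,
\begin{equation}\label{eq:both}
\|\psi_n-\Omega^+_{V'}g_n\|<\epsilon,\qquad
\|e^{-i\theta_n(H_{V'})}\psi_n-\Omega^-_{V'}\vJ g_n\|<\epsilon.
\end{equation}

\step{Step III (adding the mirror).} Let $V''=V'+W_R$. For large $R$ it belongs to $X_c$ and is within distance $2\epsilon$ of $V$. As $R\to\infty$ we have $e^{-i\theta_n(H_{V''})}\to e^{-i\theta_n(H_{V'})}$ strongly. Hence \eqref{eq:both} and Lemma \ref{lem:refl}, applied to $V'$ and $g_n$, give for large $R$
\begin{equation}\label{eq:revival}
\big\|\big(1-c\,\zeta e^{i(R\sigma-\theta_n)}\big)(H_{V''})\,\psi_n\big\|\leq3\epsilon.
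\end{equation}
Define the closed set
\[
F=\{\lambda\in I:|1-c\,e^{i(R\sigma(\lambda)-\theta_n(\lambda))}|\geq\kappa\text{ for }n=1,\dots,m\}.
\]
Since $\sigma'>0$ on $I$, each function $R\sigma-\theta_n$ becomes equidistributed modulo $2\pi$ as $R\to\infty$. Therefore
\[
\limsup_{R\to\infty}|I\setminus F|\leq m|I|\,\tfrac2\pi\arcsin(\kappa/2)\leq\delta/2.
\]
By \eqref{eq:revival} and the spectral theorem, $\|1_F(H_{V''})\psi_n\|\leq3\epsilon/\kappa$. Together with \eqref{eq:part1} and \eqref{eq:part2} this yields $\|1_F(H_{V''})\phi\|<\delta$. Thus $V''\in X(I,\phi,\delta)$ for large $R$, and $\epsilon$ was arbitrarily small.
\end{proof}

\section{Proof of Theorems \ref{thm:P} and \ref{thm:M}}\label{sec:main}

We begin with three generic properties, valid in both cases, following \cite{Si1}.

\begin{lemma}\label{lem:generic}
For rapidly growing $A$ and generic $V\in X(A)$, the operator $H_V$ has no positive eigenvalues, has no absolutely continuous spectrum in $(-\infty,0]$, and its spectrum contains $[0,\infty)$.
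\end{lemma}

\begin{proof}
We use Lemma \ref{lem:scat} i) and the density of $X_c$.

For compact $I\subset(0,\infty)$ and $\phi\in L^2$ consider the function $V\mapsto\sup_{\lambda\in I}\|1_{\{\lambda\}}(H_V)\phi\|$. It is upper semicontinuous by \eqref{eq:usc} and compactness, and it vanishes on $X_c$. So it vanishes generically.

For $V\in X_c$ the spectrum in $[-A_0,0]$ is countable. So the open sets $X([-A_0,0],\phi,\delta)$ contain $X_c$.

For an open interval in $(0,\infty)$, the set of $V$ such that the spectrum meets the interval is open, by strong resolvent continuity, and it contains $X_c$.

Now take countable intersections.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:P}]
\step{Re i).} Each $\lambda_1\in[0,\Lambda]$ can be written as $E_0+E$ with $|E_0|<A_0$ and $0<E<A_1/2$. Let $W$ be the mirror at energy $E$ from Proposition \ref{prop:mirror}, with $B=A_1$ and $\epsilon=A_0-|E_0|$.

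Choose $r_2$ such that $\supp W$ and the reference loop lie in $\{|x|<r_2\}$. Let $P\in C_c^\infty(\R^d\setminus\{0\})$ be radial, with values between $0$ and $E_0$, equal to $E_0$ on $\{1/2\leq|x|\leq r_2\}$, and with $|x||\nabla P|\leq A_1$. Such a $P$ is obtained by letting it vary slowly with $\log|x|$.

Let $\lambda>0$ be close to $\lambda_1$, so that $\lambda>\max(0,E_0)$. In the potential $P+W$, an orbit from the origin with energy $\lambda$ and direction near $e_1$ moves radially to $|x|=1/2$. It then follows an orbit of $W$ of energy $\lambda-E_0$, and it returns radially. After a dilation $P+W$ is a profile. It is thus a mirror at all positive energies near $\lambda_1$, and it satisfies $p_0\leq A_0$ and $p_1\leq A_1$.

By compactness, finitely many such mirrors serve all energies in $(0,\Lambda]$. For rapidly growing $A$ they belong to $X(A)$. Countably many of the intervals provided by Theorem \ref{thm:key} cover $(0,\Lambda]$. Together with Lemma \ref{lem:generic} this proves i).

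\step{Re ii).} Let $\mathsf D=\frac12(x\cdot p+p\cdot x)$. Dilations preserve the Sobolev space $H^2$, and the first two commutators of $H_V$ with $\mathsf D$ are $H_V$-bounded. Moreover
\[
i[H_V,\mathsf D]=2H_V-2V-x\cdot\nabla V\geq2(H_V-\lambda_*).
\]
This is a strict Mourre estimate above $\lambda_*$, so the spectrum there is purely absolutely continuous \cite{Mo}. On balls $\{|x-x_n|\leq|x_n|^{1/2}\}$ with $|x_n|\to\infty$ the potential is asymptotically constant. Weyl sequences supported in such balls show that the spectrum contains $[A_0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:M}]
\step{Re i).} Take $W$ from Proposition \ref{prop:mirror} with $E=1$, $2<B<2A_1$ and $\epsilon$ small, and put $\widetilde W=\frac12\log(1-W)$. By the Maupertuis principle the geodesics of $e^{2\widetilde W}I$ are the orbits of $\frac12|\eta|^2+W$ at energy $1$, reparametrized. Geodesics do not depend on the speed, so $\widetilde W$ is a mirror in case (M) at every positive energy. For small $\epsilon$ we have
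\[
p_0(\widetilde W)\leq A_0,\qquad p_1(\widetilde W)\leq\frac B{2(1-\epsilon)}\leq A_1.
\]
Hence $\widetilde W\in X(A)$ for rapidly growing $A$. Apply Theorem \ref{thm:key} to countably many intervals covering $(0,\infty)$, and use Lemma \ref{lem:generic}. Finally, $0$ is not an eigenvalue: an eigenfunction would have zero Dirichlet integral and so be constant, while the volume is infinite.

\step{Re ii).} Here
\begin{align*}
i[H_V,\mathsf D]&=p\cdot e^{-2V}(1+x\cdot\nabla V)p-x\cdot\nabla U_V\\
&\geq2(1-A_1)(H_V-U_V)-x\cdot\nabla U_V.
\end{align*}
The functions $U_V$ and $x\cdot\nabla U_V$ are $O(|x|^{-2})$, hence relatively compact. By Mourre's theorem there is no singular continuous spectrum, and the eigenvalues do not accumulate in $(0,\infty)$. Weyl sequences as above show that the spectrum is $[0,\infty)$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Sources that do not radiate}

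Take $V$ as in Theorem \ref{thm:P} i), with $A_0$ small and $\Lambda>1$. For $\lambda\in[1,\Lambda]$ the equation $(H_V-\lambda)u=\phi$ is a Helmholtz equation. Its squared refraction index $2(\lambda-V)$ is of order zero and within $2A_0$ of a positive constant.

The spectral measure of any $\phi\in L^2$ is singular on $[1,\Lambda]$. By Fatou's theorem
\[
\lim_{\epsilon\downarrow0}\operatorname{Im}\langle\phi,(H_V-\lambda-i\epsilon)^{-1}\phi\rangle=0\quad\text{for almost every }\lambda\in[1,\Lambda].
\]
This limit is proportional to the power radiated by the source $\phi$.

Furthermore, for no $s$ is $\langle x\rangle^{-s}(H_V-\lambda-i\epsilon)^{-1}\langle x\rangle^{-s}$ uniformly bounded for $\epsilon>0$ and $\lambda$ in an open subinterval of $[1,\Lambda]$. Such a bound would make the spectrum absolutely continuous there. So the limiting absorption principle, on which \cite{Sa,ACH,PV} rest, fails on every such interval.

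\subsection{Potentials just outside order zero}

For order zero potentials the absolutely continuous spectrum survives at high energies. This is lost under an arbitrarily small weakening of the symbol bounds.

\begin{prop}
Let $d\geq2$ and $\epsilon>0$, and let $\varpi\geq1$ be a continuous function on $\R^d$ tending to infinity at infinity. There is a smooth real $V$ with
\[
|V|\leq\epsilon,\qquad|\partial^\alpha V(x)|\leq C_\alpha\varpi(x)\langle x\rangle^{-|\alpha|}\quad\text{for all }\alpha,
\]
such that $-\frac12\Delta+V$ has no absolutely continuous spectrum. Its spectrum contains $[0,\infty)$ and is purely singular continuous in $(0,\infty)$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:mirror} there are countably many mirrors, bounded by $\epsilon/2$, which together serve all positive energies. As in the proof of Lemma \ref{lem:class}, choose $A$ with $A_0=\epsilon$ such that these mirrors, $\chi_0(|x|)$ and all $\chi_1(|x|)\hat x^\alpha$ have finite norm $\|\cdot\|_A$.

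Now let $X_c$ be the set of real $V\in C_c^\infty$ with $|V|\leq\epsilon$ and $\max(1,|x|)^l|D^lV|\leq A_l\varpi$ for $l\geq1$. Let $X$ be its closure in $C^\infty$. This is a compact metrizable space, and Lemma \ref{lem:class} i) holds for it.

Since $\varpi\to\infty$, a pair $(W,Q)$ is admissible as soon as $\sup|W|<\epsilon$ and $\|W\|_A,\|Q\|_A<\infty$. So the lenses of Lemma \ref{lem:class} ii) and all the chosen mirrors are admissible. Membership of a mirror in $X$ was used in Section \ref{sec:key} only through its admissibility. Hence that section and the proof of Lemma \ref{lem:generic} apply without change, and a generic $V\in X$ has the stated properties.
\end{proof}

\end{document}
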